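\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\geo}{\mathrm{geo}}
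\newcommand{\unip}{\mathrm{unip}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ou}{\mathfrak{o}_{\mathrm{u}}}
\newcommand{\onu}{\mathfrak{o}_{\mathrm{nu}}}

\title[Asymptotics of analytic torsion: a short proof]{A short proof of the refined asymptotics of analytic torsion for principal congruence subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent \textbf{Abstract.}
We give a short proof of Berland's theorem on the rate at which the analytic torsion of principal congruence quotients approximates $L^2$-torsion. The proof uses no spectral side of the trace formula and estimates no weighted orbital integral or global coefficient. As a consequence the theorem holds for all connected reductive groups over $\Q$ and all levels, without the properties (TWN) and (BD) and without the conjectural bound on global coefficients.

\setcounter{tocdepth}{1}
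\tableofcontents

\section{Introduction}\label{section:introduction}

\noindent Cheeger--M\"uller theorems turn information on analytic torsion into information on torsion in the cohomology of arithmetic groups. For this purpose one wants to know that normalized analytic torsion converges along a family of congruence subgroups, and also how fast it does so. This paper concerns the second question.

\subsection{The cocompact case and its generalizations}

For cocompact lattices and strongly acyclic coefficients, Bergeron and Venkatesh proved that the logarithm of analytic torsion, divided by the volume, tends to the corresponding $L^2$-invariant as the injectivity radius grows (\cite{BV}, Theorem 4.5). Matz and M\"uller defined analytic torsion for noncompact arithmetic quotients by means of Arthur's trace formula. They proved the same limit formula for principal congruence subgroups of $\SL(n)$ in \cite{MzM2}, and under additional hypotheses for reductive groups in \cite{MzM3}.

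Berland obtained a power saving in the level when the coefficients have a large spectral gap, first for $\SL(n)$ in \cite{berland1} and then for reductive groups in \cite{berland2}. The latter result is conditional in two ways. It requires the properties (TWN) and (BD) of intertwining operators from \cite{FLM}. It also requires a conjectural bound on Arthur's global coefficients, unless the primes dividing the level stay in a fixed finite set. For $\GL(n)$ these coefficients were bounded by Matz \cite{Matz} and have recently been computed by Chaudouard \cite{Chaudouard}.

\subsection{Results on analytic torsion}

Let $G$ be a connected reductive group over $\Q$ whose derived group has $\Q$-rank $\ell\geq 1$ (for $\ell=0$ see Remark \ref{rmk:anisotropic}). Set
\begin{align}\label{k(G)}
    k(G)\coloneqq \tfrac12\min\lbrace \dim \mathcal{O}_\gamma \mid \gamma\in G(\Q)\text{ unipotent},\ \gamma\neq 1\rbrace,
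\end{align}
where $\mathcal{O}_\gamma$ is the conjugacy class of $\gamma$ in the algebraic group $G$. Let $X(N)$ be the adelic locally symmetric space of principal level $N$, and let $T_{X(N)}(\tau)$ and $T^{(2)}_{X(N)}(\tau)$ be its analytic torsion and $L^2$-torsion with coefficients in $\tau$. The definitions are recalled in Sections \ref{section:preliminaries}--\ref{section:torsion}.

\begin{thm}\label{mainthm}
    There is a $\lambda>0$, depending only on $G$, such that every irreducible $\lambda$-strongly acyclic representation $\tau$ of $G(\R)^1$ satisfies
    \begin{align*}
        \log T_{X(N)}(\tau)=\log T^{(2)}_{X(N)}(\tau)+O\left(\vol(X(N))\,\frac{(\log N)^{\ell}}{N^{k(G)}}\right)\qquad\text{as }N\to\infty.
    \end{align*}
\end{thm}

\noindent This contains the main theorem of \cite{berland2}, which is Theorem 9.2 there. The version stated as Theorem 1.2 there follows on dividing by the index. The minimum defining $k(G)$ in \cite{berland2} runs over classes induced from all Levi subgroups, $G$ included, so it is no larger than \eqref{k(G)}. We do not assume (TWN), (BD), quasi-splitness, the conjecture on global coefficients, or anything about the primes dividing $N$. The power of the logarithm is now explicit.

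\subsection{The method and its sources}

For a function $f$ on $G(\R)^1$, write the geometric side of the trace formula as
\begin{align}\label{threeterms}
    J_{\geo}(f\otimes 1_{K(N)})=v f(1)+U_N(f)+E_N(f).
\end{align}
Here $v=\vol(G(\Q)\backslash G(\A)^1)$, and the three terms come from the identity, the other unipotent elements, and the non-unipotent elements. Analytic torsion is a regularized integral over $t$ of this expression, with $f=h_t$ built from heat kernels. The first term gives $L^2$-torsion.

The term $E_N$ sees $h_t$ only at distance $\gg\log N$ from the origin. If the spectral gap is large, $h_t$ is smaller there than a high power of $1/N$, so a continuity estimate which loses a fixed power of $N$ is enough. This takes the place of the uniform estimates on the spectral side used in \cite{MzM3} and \cite{berland2}.

Our main point concerns $U_N$. As $N$ varies, these distributions stay in a finite-dimensional space. Hence there are fixed levels $N_i$ and fixed compactly supported functions $f_i$ with
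\begin{align*}
    U_N(h_t)=\sum_i U_N(f_i)\,U_{N_i}(h_t).
\end{align*}
The variables $N$ and $t$ are now separated, so the regularization in $t$ needs no uniformity in $N$. The numbers $U_N(f_i)$ are bounded by counting lattice points in a box. This takes the place of the explicit formulas for weighted orbital integrals, of their real and $p$-adic estimates, and of the bound on global coefficients.

Several ingredients have been used before. Cutting off at radius proportional to $\log N$ and compensating with a large spectral gap is Berland's idea \cite{berland1}. That $t$ enters the fine geometric expansion only through archimedean factors is used in \cite{MzM2}. The bound for $U_N(f)$ with $f$ fixed, and its derivation by truncating, counting and extrapolating, are due to Finis--Lapid--M\"uller (\cite{FLM}, Propositions 3.1 and 3.8), following Arthur \cite{Arthur85}; we include a complete proof. Evaluating unipotent distributions on chosen test functions is also the way Matz \cite{Matz} bounds global coefficients. What we add is the way these are combined.

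We quote three results on the trace formula, each of which is also used in \cite{berland2}. Two are needed just to define $T_{X(N)}(\tau)$: the continuity theorem of Finis--Lapid and the existence of a small time expansion at each single level. The third is the qualitative form of Arthur's fine expansion. None of them gives any decay in $N$.

\subsection{Outline of the paper}

Section \ref{section:preliminaries} fixes notation and Section \ref{section:heat} bounds the heat kernel. Sections \ref{section:torsion} and \ref{section:traceformula} recall analytic torsion and state the quoted results. We bound $E_N$ in Section \ref{section:restrict} and treat $U_N$ in Section \ref{section:unipotent}. Theorem \ref{mainthm} is deduced in Section \ref{section:proof}.

\section{Preliminaries}\label{section:preliminaries}

\noindent Write $k=k(G)$ and $G(\R)^1=G(\R)\cap G(\A)^1$. We fix an embedding $G\subseteq \GL(n)$ over $\Q$, a minimal parabolic $\Q$-subgroup $P_0$ with Levi component $M_0$, and a maximal compact subgroup $K\times\prod_p K_p$ of $G(\A)$ admissible relative to $M_0$. Let $\mf{k}\oplus\mf{p}$ be the Cartan decomposition of the Lie algebra of $G(\R)^1$. We fix an invariant symmetric bilinear form, negative definite on $\mf{k}$ and positive definite on $\mf{p}$. It defines a Casimir element $\Omega$ and a metric on $\widetilde X=G(\R)^1/K$. All these choices are regarded as part of $G$. Let $d=\dim\widetilde X$, and let $r(g)$ be the distance from $K$ to $gK$. By the Cartan decomposition there are $c_1,c_2>0$, depending only on $G$, such that
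\begin{align}\label{growth}
    \lVert g\rVert\ll e^{c_1r(g)}\quad (g\in G(\R)^1),\qquad \int_{G(\R)^1}e^{-c_2r(g)}\,dg<\infty,
\end{align}
where $\lVert\cdot\rVert$ is the operator norm on $M_n(\R)$.

Let $\rho:G\to\GL(V)$ be any faithful $\Q$-rational representation, $\Lambda\subseteq V$ a lattice, and $\hat\Lambda=\hat\Z\otimes\Lambda$. The principal congruence subgroup $K(N)\subseteq G(\A_f)$ consists of the elements that stabilize $\hat\Lambda$ and act trivially on $\hat\Lambda/N\hat\Lambda$. We assume $N\geq3$, so that it is neat. With $A_G$ the split component of the center, put
\begin{align*}
    X(N)\coloneqq A_G(\R)^0G(\Q)\backslash G(\A)/(K\times K(N)).
\end{align*}
Haar measures are normalized so that $\vol(X(N))=v/\vol(K(N))$.

A regular function on $G$ over $\Q$ that vanishes at $1$ is a rational polynomial without constant term in the entries of $\rho(g)^{\pm1}-1$. Applying this to the entries of $g-1$, we find an integer $q\geq1$, independent of $N$, with
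\begin{align}\label{congruence}
    K(N)\subseteq 1+\tfrac{N}{q}M_n(\hat\Z).
\end{align}
By the same argument with the roles exchanged, the level of $K(N)$ with respect to any other fixed faithful representation is $O(N)$.

Let $\mathcal{C}$ be the space of smooth functions $f$ on $G(\R)^1$ for which all the norms
\begin{align*}
    \lVert f\rVert_m\coloneqq\sum_D\lVert Df\rVert_{L^1},\qquad m\geq0,
\end{align*}
are finite. Here $D$ runs over a basis of the left-invariant differential operators of order at most $m$. Choose $\psi\in C_c^\infty(G(\R)^1)$ with integral $1$ and support in $\lbrace r<1\rbrace$, and for $R>0$ set
\begin{align*}
    \varphi_R(g)\coloneqq\int_{r(y)\geq R+1}\psi(y^{-1}g)\,dy.
\end{align*}
Then $\varphi_R(g)=0$ if $r(g)\leq R$, and $\varphi_R(g)=1$ if $r(g)\geq R+2$. Moreover $|D\varphi_R|\leq\lVert D\psi\rVert_{L^1}$ for all $R$. In particular $(1-\varphi_R)f\to f$ for $f\in\mathcal{C}$ as $R\to\infty$, so $C_c^\infty(G(\R)^1)$ is dense in $\mathcal{C}$.

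Implied constants may depend on $G$, $\rho$, $\Lambda$, $\tau$ and on the differential operators involved. They are independent of $N$, $t$, $R$ and the truncation parameter $u$ below, and they depend on a test function only when this is indicated.

\section{Heat kernel estimates}\label{section:heat}

\noindent Let $(\tau,V_\tau)$ be an irreducible finite-dimensional representation of $G(\R)^1$, with its admissible inner product. Let $\widetilde\Delta_p(\tau)$ be the Laplacian on $p$-forms on $\widetilde X$ with values in the associated flat bundle. By Kuga's lemma it acts on $(L^2(G(\R)^1)\otimes\Lambda^p\mf{p}^*\otimes V_\tau)^K$ as $\tau(\Omega)-\Omega$.

\begin{defn}[\cite{berland1}, Definition 3.1]
    For $\lambda>0$, the representation $\tau$ is \textit{$\lambda$-strongly acyclic} if $\tau(\Omega)-\pi(\Omega)\geq\lambda$ whenever $\pi$ is irreducible unitary and $\Hom_K(\Lambda^p\mf{p}\otimes V_\tau^*,\pi)\neq0$ for some $p$.
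\end{defn}

\noindent Assume this from now on. Decomposing $L^2(G(\R)^1)$ into irreducibles gives $\widetilde\Delta_p(\tau)\geq\lambda$ for all $p$, which is all we shall use. The operator $e^{-t\widetilde\Delta_p(\tau)}$ has a smooth convolution kernel $H_t^{\tau,p}:G(\R)^1\to\End(\Lambda^p\mf{p}^*\otimes V_\tau)$, and our test function is
\begin{align*}
    h_t\coloneqq\frac12\sum_{p=1}^d(-1)^p\,p\,\tr H_t^{\tau,p}.
\end{align*}
We estimate it by the finite propagation speed method of Cheeger--Gromov--Taylor \cite{CGT}. Put $r_*(g)=\max(r(g)-2,0)$.

\begin{lem}\label{gaussian}
    For each left-invariant differential operator $D$ there is a $j\geq0$ such that, for all $t>0$ and $g\in G(\R)^1$,
    \begin{align*}
        |Dh_t(g)|\ll(1+t^{-j})\,e^{-\lambda t}\,e^{-r_*(g)^2/8t}.
    \end{align*}
\end{lem}

\begin{proof}
    Fix $p$ and let $A=\widetilde\Delta_p(\tau)-\lambda$. This is a non-negative operator of Laplace type on a complete manifold. Thus $\cos(\sigma\sqrt A)$ has norm at most $1$ and moves supports by a distance at most $|\sigma|$. With $w_t(\sigma)=(4\pi t)^{-1/2}e^{-\sigma^2/4t}$, the spectral theorem gives
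    \begin{align*}
        A^ie^{-tA}=(-1)^i\int_\R w_t^{(2i)}(\sigma)\cos(\sigma\sqrt A)\,d\sigma,\qquad i\geq0.
    \end{align*}
    The unit balls $B$ and $B'$ around $K$ and $gK$ are at distance $r_*(g)$, so
    \begin{align*}
        \lVert 1_BA^ie^{-tA}1_{B'}\rVert_{L^2\to L^2}\leq\int_{|\sigma|\geq r_*(g)}|w_t^{(2i)}(\sigma)|\,d\sigma\ll_i t^{-i}e^{-r_*(g)^2/8t}.
    \end{align*}
    By elliptic regularity and Sobolev embedding, a given derivative of a section $\xi$ at the center of a unit ball is bounded by the $L^2$-norms on that ball of finitely many $A^i\xi$. The constants do not depend on the center, by homogeneity. Applying this in both variables of the kernel of $e^{-tA}$ bounds $e^{\lambda t}DH_t^{\tau,p}(g)$ by finitely many of the operator norms above.
\end{proof}

\begin{prop}\label{heatbounds}
    Let $\beta>0$ and $m\geq0$, and suppose that $\lambda\geq4(\beta+c_2)^2+1$.
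    \begin{itemize}
        \item[(a)] The map $t\mapsto h_t$ is continuous from $(0,\infty)$ to $\mathcal{C}$, and for $t\geq1$ we have $|h_t(1)|+\lVert h_t\rVert_m\ll e^{-t}$.
        \item[(b)] For all $R\geq3$ and $t>0$ we have $\lVert\varphi_Rh_t\rVert_m\ll e^{-\beta R}\,te^{-t}$.
    \end{itemize}
\end{prop}

\begin{proof}
    Let $b=\beta+c_2$. Since $r_*^2/16t\geq br_*-4b^2t$, Lemma \ref{gaussian} gives
    \begin{align*}
        |Dh_t(g)|\ll(1+t^{-j})\,e^{-r_*(g)^2/16t}\,e^{-t}\,e^{-\beta r(g)}\,e^{-c_2r(g)}.
    \end{align*}
    Part (a) follows from \eqref{growth} and dominated convergence. On the support of $\varphi_R$ we have $r\geq R$ and $r_*\geq1$. As $(1+t^{-j})e^{-1/16t}\ll t$ for all $t>0$, part (b) follows from \eqref{growth} and the Leibniz rule.
\end{proof}

\section{Analytic torsion}\label{section:torsion}

\noindent Call a continuous function $F$ on $(0,\infty)$ \textit{regularizable} if its Mellin transform converges absolutely for $\Re(s)$ large and continues meromorphically to $\Re(s)>-1$. On the vector space of such functions define the linear form
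\begin{align*}
    \mathcal{Z}[F]\coloneqq\FP_{s=0}\left(\frac{1}{s\Gamma(s)}\int_0^\infty F(t)t^{s-1}\,dt\right),
\end{align*}
where $\FP$ denotes the constant term of the Laurent series. If $|F(t)|\leq Cte^{-t}$, the integral converges on all of $\Re(s)>-1$. Since $s\Gamma(s)=1$ at $s=0$, we get
\begin{align}\label{smallF}
    |F(t)|\leq Cte^{-t}\text{ for all }t>0\quad\Longrightarrow\quad F\text{ is regularizable and }|\mathcal{Z}[F]|\leq C.
\end{align}

The definitions of analytic torsion and $L^2$-torsion used in \cite{MzM3} and \cite{berland2} read
\begin{align}\label{torsiondef}
    \frac{\log T_{X(N)}(\tau)}{\vol(X(N))}=\frac1v\,\mathcal{Z}\big[J_{\geo}(h_t\otimes1_{K(N)})\big],\qquad
    \frac{\log T^{(2)}_{X(N)}(\tau)}{\vol(X(N))}=\mathcal{Z}\big[h_t(1)\big].
\end{align}
They rest on two expansions as $t\to0$. The function $h_t(1)$ has the classical expansion in the powers $t^{j-d/2}$, $j\geq0$. For each fixed $N$, the function $J_{\geo}(h_t\otimes1_{K(N)})$ has an asymptotic expansion in the functions $t^{(j-d)/2}(\log t)^i$ with $j\geq0$ and $0\leq i\leq\ell$ (\cite{MzM3}, Theorem 1.1). That theorem is stated for Bochner--Laplace operators, and $\widetilde\Delta_p(\tau)$ is a direct sum of such operators shifted by constants. We need nothing about the dependence of the expansion on $N$.

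\section{Review of the Arthur--Selberg trace formula}\label{section:traceformula}

\subsection{Truncation}

Let $S_0$ be the maximal $\Q$-split torus of the derived group centralized by $M_0$. Its real Lie algebra $\mf{a}_0$ has dimension $\ell$. Let $\mf{g}=\bigoplus_\alpha\mf{g}_\alpha$ be the decomposition of the Lie algebra of $G$ into weight spaces of $S_0$, including $\alpha=0$. It is defined over $\Q$, and $\dim\mf{g}_\alpha=\dim\mf{g}_{-\alpha}$. Let $\mf{a}_0^+$ be the closed positive chamber, put $A^+=\exp\mf{a}_0^+\subseteq G(\R)^1$, and let $\delta(a)=\prod_{\alpha>0}(a^\alpha)^{\dim\mf{g}_\alpha}$.

The distribution $J_{\geo}$ is the value of a polynomial in $T\in\mf{a}_0$ at a distinguished point $T_0$. We only use the line $T(u)=T_0+uH_1$, where $\alpha(H_1)=1$ for every simple root $\alpha$. For large $u$ let $Y_u\subseteq G(\Q)\backslash G(\A)^1$ be Arthur's truncated domain with parameter $T(u)$, as in (\cite{FL}, \S2.1). The sets $Y_u$ increase with $u$ and exhaust the quotient.

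By reduction theory there is a compact set $\omega\subseteq G(\A)^1$ such that, for large $u$ and any measurable $\Phi\geq0$ on $G(\Q)\backslash G(\A)^1$,
\begin{align}\label{siegel}
    \int_{Y_u}\Phi(x)\,dx\ll u^\ell\sup_{a\in A^+,\ y\in\omega}\delta(a)^{-1}\Phi(ay).
\end{align}
Indeed, integrate over a Siegel set in Iwasawa coordinates $x=n_0am_0k_0$. The measure has density $\delta(a)^{-1}$, the variables $n_0,m_0,k_0$ range over compact sets, and $a$ ranges over a fixed translate of $A^+$. The element $a^{-1}n_0a$ stays bounded, hence so does $a^{-1}x$. Finally, $x\in Y_u$ forces $\varpi(\log a)\leq\varpi(T(u))$ for all fundamental weights $\varpi$, which confines $\log a$ to a ball of radius $O(u)$.

\subsection{The coarse geometric expansion}

Partition $G(\Q)$ into $\lbrace1\rbrace$, the set $\ou$ of unipotent elements other than $1$, and the set $\onu$ of non-unipotent elements. For $\mf{o}$ one of these three sets and $f\in\mathcal{C}$, put
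\begin{align*}
    I_{\mf{o},N}(f,u)\coloneqq\int_{Y_u}\sum_{\gamma\in\mf{o}}(f\otimes1_{K(N)})(x^{-1}\gamma x)\,dx.
\end{align*}
Let $J_{\mf{o},N}(f,u)=J_{\mf{o}}^{T(u)}(f\otimes1_{K(N)})$ be the contribution of $\mf{o}$ to the geometric side with parameter $T(u)$. At $u=0$ the three contributions add up to $J_{\geo}(f\otimes1_{K(N)})$.

\begin{thm}[\cite{FL}, Theorems 3.1, 5.1 and 7.1]\label{finislapid}
    Each $J_{\mf{o},N}(f,u)$ is linear in $f\in\mathcal{C}$ and is a polynomial in $u$ of degree at most $\ell$. There are $\kappa,m,u_0>0$, depending only on $G$, such that for $u\geq u_0$
    \begin{align}
        |I_{\mf{o},N}(f,u)|&\ll N^\kappa\lVert f\rVert_m\,u^\kappa,\label{crude}\\
        |J_{\mf{o},N}(f,u)-I_{\mf{o},N}(f,u)|&\ll N^\kappa\lVert f\rVert_m\,e^{-u/2}.\label{approx}
    \end{align}
\end{thm}

\noindent Each of our three sets is a union of the classes considered in \cite{FL}, and the seminorms there are bounded by a fixed Sobolev norm times a fixed power of the level. The error term there is $e^{-u}$ times a power of $u$, which we have weakened to $e^{-u/2}$.

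Define $U_N(f)\coloneqq J_{\ou,N}(f,0)$ and $E_N(f)\coloneqq J_{\onu,N}(f,0)$. By \eqref{approx}, the polynomial $J_{\lbrace1\rbrace,N}(f,u)$ tends to $vf(1)$ as $u\to\infty$, so it is constant. This proves \eqref{threeterms}.

The $(\ell+1)$-st finite difference of a polynomial of degree at most $\ell$ vanishes. Hence, for every $u$,
\begin{align}\label{extrapolate}
    |J_{\mf{o},N}(f,0)|\leq2^{\ell+1}\max_{1\leq j\leq\ell+1}|J_{\mf{o},N}(f,ju)|.
\end{align}
Taking $u=u_0$ and using \eqref{crude} and \eqref{approx}, we obtain
\begin{align}\label{continuity}
    |U_N(f)|+|E_N(f)|\ll N^\kappa\lVert f\rVert_m,\qquad f\in\mathcal{C}.
\end{align}

\subsection{The fine geometric expansion}

Let $J_{\unip}$ be the contribution of all unipotent elements, so that $J_{\unip}(f\otimes1_{K(N)})=vf(1)+U_N(f)$. The next statement combines Arthur's expansion (\cite{Arthur85}, Theorem 8.1) with his splitting formula for the two sets of places $\lbrace\infty\rbrace$ and $S$ (see \cite{Arthur05}, \S18, and for its use on unipotent classes \cite{MzM2}, \S8).

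\begin{thm}[Arthur]\label{fine}
    Let $S$ be a sufficiently large finite set of primes, and let $F_\infty\in C_c^\infty(G(\R))$ and $F_S\in C_c^\infty(G(\Q_S))$. Then $J_{\unip}(F_\infty\otimes F_S\otimes\bigotimes_{p\notin S}1_{K_p})$ is a finite linear combination, with coefficients independent of $F_\infty$ and $F_S$, of products of weighted orbital integrals
    \begin{align*}
        J_M^{L_1}\big(\gamma,(F_\infty)_{Q_1}\big)\,J_M^{L_2}\big(\gamma,(F_S)_{Q_2}\big).
    \end{align*}
    Here $M_0\subseteq M\subseteq L_i$ are Levi subgroups over $\Q$, the element $\gamma\in M(\Q)$ is unipotent, and the subscript $Q_i$ denotes the constant term along a parabolic $\Q$-subgroup with Levi component $L_i$. The first factor is linear in $F_\infty$ and depends on $\gamma$ only through its $M(\R)$-conjugacy class.
\end{thm}

\noindent Only the shape of this formula will be used.

\section{Restricting to the unipotent contribution}\label{section:restrict}

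\noindent We now fix the spectral gap. With $\kappa$ as in Theorem \ref{finislapid}, set
\begin{align}\label{lambda}
    \beta\coloneqq2c_1(\kappa+k),\qquad\lambda\coloneqq4(\beta+c_2)^2+1.
\end{align}
Both numbers depend only on $G$. The support argument in the next proof is a version of (\cite{berland1}, Proposition 5.3).

\begin{prop}\label{nonunipotent}
    There is an $N_0\geq3$ such that $|E_N(h_t)|\ll N^{-k}\,te^{-t}$ for all $N\geq N_0$ and $t>0$.
\end{prop}

\begin{proof}
    Let $\gamma\in\onu$ and $x\in G(\A)^1$, and suppose that $x^{-1}\gamma x=(g,g_f)$ lies in $G(\R)^1\times K(N)$. As $\gamma-1$ is not nilpotent, the rational number $\tr((\gamma-1)^j)$ is non-zero for some $1\leq j\leq n$. It equals $\tr((g_f-1)^j)$, so by \eqref{congruence} it lies in $(N/q)^j\Z$. It also equals $\tr((g-1)^j)$. Therefore
    \begin{align*}
        (N/q)^j\leq n\lVert g-1\rVert^j,
    \end{align*}
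    and $N\ll e^{c_1r(g)}$ by \eqref{growth}. Put $R=(\log N)/2c_1$. For $N$ large we get $r(g)\geq R+2$, hence $\varphi_R(g)=1$, and also $R\geq3$.

    It follows that $I_{\onu,N}(h_t,u)=I_{\onu,N}(\varphi_Rh_t,u)$ for all $u\geq u_0$. By \eqref{approx}, the polynomial $J_{\onu,N}(h_t-\varphi_Rh_t,u)$ tends to $0$ as $u\to\infty$, so it vanishes identically. Now \eqref{continuity} and Proposition \ref{heatbounds}(b) give
    \[
        |E_N(h_t)|=|E_N(\varphi_Rh_t)|\ll N^\kappa e^{-\beta R}\,te^{-t}=N^{-k}\,te^{-t}.\qedhere
    \]
\end{proof}

\section{Bounds on the unipotent contribution}\label{section:unipotent}

\subsection{A fixed test function}

The exponent $k$ comes from the following count.

\begin{lem}\label{count}
    Let $f\in C_c^\infty(G(\R)^1)$. For $N$ sufficiently large in terms of $f$, and all $a\in A^+$ and $y\in\omega$,
    \begin{align*}
        \#\lbrace\gamma\in\ou\mid(ay)^{-1}\gamma\,ay\in\supp f\times K(N)\rbrace\ll_f\delta(a)N^{-k}.
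    \end{align*}
\end{lem}

\begin{proof}
    An element $\gamma$ of this set is determined by
    \begin{align*}
        X=\log\gamma=\sum_{j=1}^{n-1}\frac{(-1)^{j-1}}{j}(\gamma-1)^j\in\mf{g}(\Q).
    \end{align*}
    At the finite places, \eqref{congruence} and the compactness of $\omega$ give $\gamma-1\in(N/q')M_n(\Z)$ for a fixed integer $q'$. Hence $X/N$ lies in a fixed lattice of $\mf{g}(\Q)$. After enlarging this lattice, we may assume it has a basis of weight vectors $e_i\in\mf{g}_{\alpha_i}$. Write $X=N\sum_ix_ie_i$ with $x_i\in\Z$.

    At the real place, $a^{-1}\gamma a$ lies in a compact set depending only on $f$. So does its logarithm $\Ad(a)^{-1}X$, which means that $N|x_i|\leq Ca^{\alpha_i}$ for some $C=C(f)$. Let $z=N/C$ and assume $z>1$. Writing $a=\exp((\log z)H)$ with $H\in\mf{a}_0^+$, we have
    \begin{align}\label{box}
        |x_i|\leq z^{\alpha_i(H)-1}\quad\text{for all }i.
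    \end{align}
    This leaves at most $3z^{\max(\alpha_i(H)-1,0)}$ choices for $x_i$. For $\sigma>0$ let $\nu(\sigma)$ be the number of $i$ with $\alpha_i(H)\geq\sigma$. Then
    \begin{align*}
        \sum_i\max(\alpha_i(H)-1,0)=\int_1^\infty\nu(\sigma)\,d\sigma,\qquad
        \frac{\log\delta(a)}{\log z}=\sum_i\max(\alpha_i(H),0)=\int_0^\infty\nu(\sigma)\,d\sigma.
    \end{align*}
    Our set therefore has at most $3^{\dim G}\delta(a)z^{-\theta}$ elements, where $\theta=\int_0^1\nu(\sigma)\,d\sigma$.

    It remains to show that $\theta\geq k$ if the set contains some $\gamma$. Since the $x_i$ are integers, \eqref{box} shows that $X=\log\gamma$ lies in $\bigoplus_{\alpha(H)\geq1}\mf{g}_\alpha$. For $0<\sigma<1$ it follows that
    \begin{align*}
        \ad X\Bigg(\bigoplus_{\alpha(H)>-\sigma}\mf{g}_\alpha\Bigg)\subseteq\bigoplus_{\alpha(H)\geq1-\sigma}\mf{g}_\alpha.
    \end{align*}
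    The sum on the left has codimension $\nu(\sigma)$ in $\mf{g}$, and the sum on the right has dimension $\nu(1-\sigma)$. As $\gamma$ and $X$ have the same centralizer,
    \begin{align*}
        2k\leq\dim\mathcal{O}_\gamma=\rank(\ad X)\leq\nu(\sigma)+\nu(1-\sigma).
    \end{align*}
    Integrating over $0<\sigma<1$ gives $k\leq\theta$.
\end{proof}

\begin{prop}[cf. \cite{FLM}, Proposition 3.8]\label{fixedf}
    For each $f\in C_c^\infty(G(\R)^1)$ we have $|U_N(f)|\ll_fN^{-k}(\log N)^\ell$ as $N\to\infty$.
\end{prop}

\begin{proof}
    By \eqref{siegel} and Lemma \ref{count}, $|I_{\ou,N}(f,u)|\ll_fu^\ell N^{-k}$ for large $N$ and $u$. With \eqref{approx} this gives
    \begin{align*}
        |J_{\ou,N}(f,u)|\ll_fu^\ell N^{-k}+N^\kappa e^{-u/2}.
    \end{align*}
    Now apply \eqref{extrapolate} with $u=2(\kappa+k)\log N$.
\end{proof}

\subsection{Separating the level from the test function}

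Let $N_0$ be as in Proposition \ref{nonunipotent}.

\begin{prop}\label{separation}
    There are levels $N_1,\dots,N_e\geq N_0$ and functions $f_1,\dots,f_e\in C_c^\infty(G(\R)^1)$ such that, for all $N\geq N_0$ and $f\in\mathcal{C}$,
    \begin{align*}
        U_N(f)=\sum_{i=1}^eU_N(f_i)\,U_{N_i}(f).
    \end{align*}
\end{prop}

\begin{proof}
    Extend $f\in C_c^\infty(G(\R)^1)$ to $F_\infty$ on $G(\R)=G(\R)^1\times A_G(\R)^0$ by multiplying with a fixed bump function on $A_G(\R)^0$ equal to $1$ at the identity. The group $K(N)$ is a product of local groups, almost all equal to $K_p$. So Theorem \ref{fine} applies to $f\otimes1_{K(N)}$, with $S$ depending on $N$. It shows that on $C_c^\infty(G(\R)^1)$ each $U_N$ is a linear combination of the forms
    \begin{align*}
        f\mapsto f(1)\qquad\text{and}\qquad f\mapsto J_M^{L_1}\big(\gamma,(F_\infty)_{Q_1}\big).
    \end{align*}
    There are finitely many triples $(M,L_1,Q_1)$, and each $M(\R)$ has finitely many unipotent conjugacy classes. These forms thus belong to a finite list that does not depend on $N$.

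    Hence the restrictions of the $U_N$, $N\geq N_0$, to $C_c^\infty(G(\R)^1)$ span a finite-dimensional space. Choose a basis $U_{N_1},\dots,U_{N_e}$ from among them. By linear independence there are $f_j\in C_c^\infty(G(\R)^1)$ with $U_{N_i}(f_j)=\delta_{ij}$, and the coordinates of $U_N$ in this basis are the numbers $U_N(f_i)$. This proves the identity for compactly supported $f$. It extends to $\mathcal{C}$ by density and \eqref{continuity}.
\end{proof}

\section{Proof of the approximation theorem}\label{section:proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
    Take $\lambda$ as in \eqref{lambda} and let $N\geq N_0$. By Proposition \ref{heatbounds}(a) and \eqref{continuity}, every term of
    \begin{align*}
        J_{\geo}(h_t\otimes1_{K(N)})=vh_t(1)+U_N(h_t)+E_N(h_t)
    \end{align*}
    is continuous in $t$ and decays exponentially as $t\to\infty$. The left side and $h_t(1)$ are then regularizable by the expansions recalled in Section \ref{section:torsion}. The function $E_N(h_t)$ is regularizable by Proposition \ref{nonunipotent} and \eqref{smallF}. So $U_N(h_t)$ is regularizable for every $N\geq N_0$, in particular for $N_1,\dots,N_e$.

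    Apply $\mathcal{Z}$ to both sides. By \eqref{torsiondef} and Proposition \ref{separation},
    \begin{align*}
        v\cdot\frac{\log T_{X(N)}(\tau)-\log T^{(2)}_{X(N)}(\tau)}{\vol(X(N))}
        =\sum_{i=1}^eU_N(f_i)\,\mathcal{Z}\big[U_{N_i}(h_t)\big]+\mathcal{Z}\big[E_N(h_t)\big].
    \end{align*}
    The numbers $\mathcal{Z}[U_{N_i}(h_t)]$ do not depend on $N$, and $U_N(f_i)=O(N^{-k}(\log N)^\ell)$ by Proposition \ref{fixedf}. The last term is $O(N^{-k})$ by Proposition \ref{nonunipotent} and \eqref{smallF}.
\end{proof}

\begin{rmk}\label{rmk:anisotropic}
    If $\ell=0$, then $G(\Q)\backslash G(\A)^1$ is compact, no truncation is needed, and the set in \eqref{k(G)} is empty. In this case $U_N=0$. For any prescribed $k>0$ the same proof gives the error term $O(\vol(X(N))N^{-k})$, with $\lambda$ determined from $k$ by \eqref{lambda}.
\end{rmk}

\end{document}
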